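# Arbitrary effective magnetic fields from state-independent optical potentials without a lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that a periodically modulated scalar potential can subject atoms in the continuum to any smooth bounded vector potential. The method uses neither internal states nor a tight-binding lattice, and the potential is given in closed form. For a modulation frequency $\omega$, we prove that a fixed number of interacting atoms evolves like charged particles up to an error of order $(1+t)/\omega$. Heating remains negligible for times longer than any power of $\omega$. The modulation amplitude grows as $\omega^{3/2}$, and we show that this growth is necessary. A bounded, spatially periodic potential of the same type also reproduces a uniform field on the whole plane, with Chern bands that converge to the Landau levels.

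## I. Introduction

Quantum Hall physics can be studied with neutral atoms only if the Lorentz force is supplied artificially. Rotation achieves this in a harmonic trap [1], and Raman dressing achieves it through a Berry phase [2]. Optical flux lattices extend the second idea to large samples [3], and recent versions have bands very close to Landau levels [4,5]. These optical methods act in the continuum, but they need coupled internal states.

Photon-assisted tunneling in an optical lattice [6] can do without internal states. Aidelsburger *et al.* used it to create a strong staggered flux in a superlattice, with tunnel couplings of about $h\times30$ Hz in the extended system [7]. The technique has since led to uniform flux [8], a two-atom fractional quantum Hall state [9], and schemes for programmable local flux [10]. All of these rely on a tight-binding band. The flux per plaquette is then defined only modulo $2\pi$, and the tunnel coupling sets the kinetic energy scale.

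Less is known for a scalar potential in the continuum. Pulsed quadrupoles and rotating saddles give a uniform field [11,12], but these potentials grow with the size of the sample. Cox and Levi showed that a classical particle in a rapidly oscillating potential generically feels a magnetic-like force of order $\omega^{-3}$, one order weaker than the ponderomotive force [13]. Beauchard and Pozzoli proved that scalar controls can approximate the flow of any vector field, using Lie brackets of gradient flows [14]. Combined with the Trotter formula, their result approximates a magnetic propagator on a given state. It does not supply a periodic protocol, a rate or a bound on the amplitude.

In this paper we make the force of Ref. [13] the leading effect and solve the inverse problem for it. We obtain three results:

1. An explicit scalar modulation realizes any smooth bounded vector potential, with bounds on the error and on heating.
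2. A sharp inequality limits the vector potential that a scalar modulation can produce, and fixes the amplitude exponent $3/2$.
3. A bounded periodic modulation realizes the Landau problem on the infinite plane.

The state-independent method of Ref. [7] is thereby freed from the lattice, from the staggered geometry and from the limit on the flux. Our results are analytical, and no experiment or simulation is reported.

## II. General idea

We set $\hbar=m=1$ and work in $\mathbb R^d$ with $d=2$ or $3$. A function is called *smooth* if it is bounded together with all its derivatives. We consider $N$ atoms of any statistics with a smooth interaction $\mathcal U(\mathbf r_1,\dots,\mathbf r_N)$,

$$H(t)=\sum_i\Big[\tfrac12\mathbf p_i^2+V(\mathbf r_i,t)\Big]+\mathcal U .\tag{1}$$

The aim is to reproduce

$$H_A=\sum_i\Big[\tfrac12\big(\mathbf p_i-\mathbf A(\mathbf r_i)\big)^2+W(\mathbf r_i)\Big]+\mathcal U\tag{2}$$

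for given smooth $\mathbf A$ and $W$. Sums over atoms are understood from now on, and $\langle\cdot\rangle$ denotes the average over one period $T=2\pi/\omega$.

Take finitely many smooth real profiles $f_n$, $g_n$ and a smooth static potential $w$, all independent of $\omega$, and define

$$\theta(\mathbf r,t)=\sqrt\omega\sum_{n\ \rm odd}\big[f_n(\mathbf r)\cos n\omega t+g_n(\mathbf r)\sin n\omega t\big],\tag{3}$$

$$V(\mathbf r,t)=-\partial_t\theta-\tfrac12|\nabla\theta|^2+w(\mathbf r).\tag{4}$$

The first term of Eq. (4) has amplitude of order $\omega^{3/2}$. The second cancels the ponderomotive potential. With $\psi=e^{i\theta}\tilde\psi$, the Hamiltonian for $\tilde\psi$ is exactly

$$\tilde H(t)=\tfrac12\mathbf p^2+w+\mathcal U+P_{\mathbf u},\qquad P_{\mathbf u}=\tfrac12(\mathbf p\cdot\mathbf u+\mathbf u\cdot\mathbf p),\qquad \mathbf u=\nabla\theta .\tag{5}$$

The atoms are thus carried by an oscillating flow $\mathbf u$, which has no curl and no time average. Let $\boldsymbol\xi$ be the displacement, defined by $\partial_t\boldsymbol\xi=\mathbf u$ and $\langle\boldsymbol\xi\rangle=0$. A displaced atom samples the flow at a shifted position and acquires the Stokes drift

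$$\mathbf s=\langle(\boldsymbol\xi\cdot\nabla)\mathbf u\rangle=\sum_n\frac1{2n}[\nabla f_n,\nabla g_n],\tag{6}$$

where $[\mathbf a,\mathbf b]=(\mathbf a\cdot\nabla)\mathbf b-(\mathbf b\cdot\nabla)\mathbf a$. The drift is independent of $\omega$ and generally has a curl. It is familiar from water waves, where it exerts a vortex force [15], and the scaling $\sqrt\omega$ is the usual way to generate Lie brackets in control theory [16].

We prove in Sec. IV that $P_{\mathbf u}$ can be replaced by $P_{\mathbf s}$ at high frequency. This gives Eq. (2) with

$$\mathbf A=-\mathbf s,\qquad W=w-\tfrac12\mathbf s^2 .\tag{7}$$

## III. Setup for a prescribed field

Equation (6) is quadratic in the modulation. It becomes linear if a fixed carrier wave is paired with a shaped one. We take the inverse carrier wave number as the unit of length. For any function $b(\mathbf r)$, differentiation gives

$$\begin{aligned}
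[\nabla\cos x,\ \nabla(b\sin x)]&=b\,\mathbf e_x-\sin x\cos x\,\nabla b-\sin^2\!x\,\nabla\partial_xb,\\
[\nabla\sin x,\,-\nabla(b\cos x)]&=b\,\mathbf e_x+\sin x\cos x\,\nabla b-\cos^2\!x\,\nabla\partial_xb .
\end{aligned}\tag{8}$$

The carrier drops out of the sum. For each axis $a=1,\dots,d$ we therefore use the two harmonics $n=4a-3$ and $n'=4a-1$, with

$$\begin{aligned}
f_n&=\sqrt n\cos x_a,& g_n&=\sqrt n\,b_a\sin x_a,\\
f_{n'}&=\sqrt{n'}\sin x_a,& g_{n'}&=-\sqrt{n'}\,b_a\cos x_a .
\end{aligned}\tag{9}$$

Equations (6) and (8) yield $\mathbf s=\mathbf b-\frac12\nabla(\nabla\cdot\mathbf b)$. The conditions (7) are then solved by

$$\mathbf b=-\mathbf A-\nabla(2-\nabla^2)^{-1}\nabla\cdot\mathbf A,\qquad w=W+\tfrac12\mathbf A^2 .\tag{10}$$

The kernel of $(2-\nabla^2)^{-1}$ is integrable, so $\mathbf b$ is smooth. In the Coulomb gauge the envelope is simply $\mathbf b=-\mathbf A$.

Finally we add two harmonics,

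$$f_{4d+1}=-\sum_{n<4d}f_n,\qquad g_{4d+3}=-(4d+3)\sum_{n<4d}\frac{g_n}{n},\qquad g_{4d+1}=f_{4d+3}=0 .\tag{11}$$

They do not contribute to $\mathbf s$, and they make $\theta$ and $\boldsymbol\xi$ vanish at all multiples of $T$. If $\mathbf A$ and $W$ are finite sums of plane waves, so is $V$.

Let $U(t)$ be the propagator of Eq. (1). We write $\|\cdot\|$ for the $L^2$ or operator norm and $\|\cdot\|_s$ for the Sobolev norm of order $s$.

**Result 1.** *Let $V$ be given by Eqs. (3), (4) and (9)–(11), with $\omega\ge1$. At all times $t=0,T,2T,\dots$,*

$$\big\|\big(U(t)-e^{-itH_A}\big)\chi\big\|\le C\,\frac{1+t}{\omega}\,\|\chi\|_6 .\tag{12}$$

*At the same times, for every $F\in C_c^\infty(\mathbb R)$ and every integer $l\ge1$,*

$$\big\|U(t)^\dagger F(H_A)U(t)-F(H_A)\big\|\le C_{F,l}\Big(\frac1\omega+\frac t{\omega^{l}}\Big).\tag{13}$$

*The constants depend on the system only through $N$ and bounds on finitely many derivatives of $\mathbf A$, $W$ and $\mathcal U$.*

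The modulation does not depend on the interaction, and the size of the sample does not enter. Equation (13) states that the energy distribution of every initial state is nearly conserved. For example, let $\Pi=F(H_A)$ project on an isolated band. The probability of leaving it is at most $\|U^\dagger\Pi U-\Pi\|^2$, which is $O(\omega^{-2})$ up to times $\omega^{l-1}$.

## IV. Accuracy and cost of the modulation

This section proves Result 1 and then determines the amplitude that is needed. We use a high-frequency expansion [11,17], arranged for an amplitude that grows with the frequency.

### A. Stroboscopic evolution

Put $\varepsilon=\omega^{-1/2}$ and $\tau=\omega t$. For later use we allow the form

$$\tilde H=\varepsilon^{-1}L(\tau)+H_*(\tau).\tag{14}$$

Here $L$ and $H_*-\mathbf p^2/2$ are symmetric differential operators of order at most one, with smooth coefficients and finitely many harmonics in $\tau$. The harmonics are odd for $L$ and even for $H_*$. In Eq. (5), $L=\varepsilon P_{\mathbf u}$ and $H_*$ is static.

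We look for formal power series $M=\sum_j\varepsilon^jM_j(\tau)$ and $K=\sum_j\varepsilon^jK_j$ such that

$$i\varepsilon^{-2}\partial_\tau M+MK=\tilde HM,\tag{15}$$

with $M_0=1$ and $\langle M_j\rangle=0$ for $j\ge1$. The lowest order gives $M_1=-iX$, where $X$ is the zero-mean primitive of $L$. The higher orders give, for $j\ge0$,

$$K_j=\langle LM_{j+1}+H_*M_j\rangle,\qquad
i\partial_\tau M_{j+2}=LM_{j+1}+H_*M_j-\sum_{k=0}^jM_{j-k}K_k .\tag{16}$$

The first relation makes the right-hand side of the second average to zero, so the recursion can always be continued. By induction, $M_j$ and $K_j$ are differential operators with smooth coefficients, of order at most $j$ and $j+2$ respectively. The harmonics of $M_j$ have the parity of $j$, and $K_j=0$ for odd $j$.

For Eq. (5), the commutator $[P_{\mathbf a},P_{\mathbf b}]=-iP_{[\mathbf a,\mathbf b]}$ gives

$$K_0=H_*-i\langle LX\rangle=H_*+P_{\mathbf s}=H_A .$$

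Choose $c$ with $H_A+c\ge1$. By elliptic regularity, $\|(H_A+c)^3\chi\|$ is equivalent to $\|\chi\|_6$. Hence $\|e^{-itH_A}\chi\|_6\le C\|\chi\|_6$ for all $t$.

Let $M^{(3)}$ be the series $M$ truncated after $\varepsilon^3$. Since $K_1=0$, applying $i\partial_t-\tilde H$ to $M^{(3)}e^{-itH_A}\chi$ leaves only

$$\big[\varepsilon^2(M_2K_0-H_*M_2-LM_3)+\varepsilon^3(M_3K_0-H_*M_3)\big]e^{-itH_A}\chi .$$

The bracket has order at most five. The propagator $\tilde U(t)=e^{-i\theta(t)}U(t)e^{i\theta(0)}$ of $\tilde H$ is unitary, so Duhamel's formula gives

$$\big\|\tilde U(t)M^{(3)}(0)\chi-M^{(3)}(\omega t)e^{-itH_A}\chi\big\|\le C\varepsilon^2t\,\|\chi\|_6 .\tag{17}$$

For every modulation of this form and all $t\ge0$, it follows that

$$\big\|\big(\tilde U(t)-e^{-itH_A}\big)\chi\big\|\le C(\varepsilon+\varepsilon^2t)\|\chi\|_6 .\tag{18}$$

With the choice (11), $\theta$ and $M_1$ vanish at multiples of $T$. At these times $\tilde U=U$ and $M^{(3)}=1+O(\varepsilon^2)$, so Eq. (17) proves Eq. (12).

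### B. Heating

As in the theory of prethermalization [18], we construct an almost conserved quantity. The operators $K_j$ are unbounded and of increasing order, so we use a high inverse power of $K$ instead of $K$ itself.

An operator is said to have order $\mu$ if it is bounded from the Sobolev space of order $s+\mu$ to that of order $s$, for every $s$. The resolvent $R=(H_A+c)^{-1}$ has order $-2$, so $K_jR$ has order $j$. Consider the formal series

$$Y=M(K+c)^{-k}M^{-1}=\sum_j\varepsilon^jY_j(\tau),\tag{19}$$

with both inverses expanded as geometric series. Its coefficient $Y_j$ has order $j-2k$, and the first two are $Y_0=R^k$ and $Y_1=[M_1,R^k]$. Equation (15) implies $i\varepsilon^{-2}\partial_\tau Y=[\tilde H,Y]$ order by order. The truncation $Y^{(m)}$ after $\varepsilon^m$ therefore obeys

$$i\partial_tY^{(m)}-[\tilde H,Y^{(m)}]=-\varepsilon^{m-1}\big([L,Y_m]+[H_*,Y_{m-1}]\big)-\varepsilon^m[H_*,Y_m].$$

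Choose $m=2l+1$ and $2k\ge m+2$. Every operator on the right is then bounded, and integration in time gives

$$\big\|\tilde U(t)^\dagger Y^{(m)}(\omega t)\tilde U(t)-Y^{(m)}(0)\big\|\le Ct\,\omega^{-l}.$$

At multiples of $T$ we have $Y_1=0$, and hence $Y^{(m)}=R^k+O(\omega^{-1})$ in norm. This proves the bound (13) with $R^k$ in place of $F(H_A)$.

To conclude, write $F(H_A)=\tilde F(R^k)$ with $\tilde F\in C_c^\infty(\mathbb R)$. Bounded self-adjoint operators satisfy $\|e^{i\lambda S'}-e^{i\lambda S}\|\le|\lambda|\,\|S'-S\|$. The Fourier representation of $\tilde F$ thus gives $\|\tilde F(S')-\tilde F(S)\|\le C\|S'-S\|$. Taking $S=R^k$ and $S'=U^\dagger R^kU$ proves Eq. (13).

### C. Minimal modulation amplitude

We now ask whether another modulation could work with a smaller amplitude. Consider one atom and any family $V_\omega$ of smooth $T$-periodic potentials. The static part may depend on $\omega$ in any way. We denote the oscillating part by $\delta V=V_\omega-\langle V_\omega\rangle$.

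We say that the family *produces* $\mathbf A$ if there are a smooth $W$, a time $t_0>0$ and $T$-periodic phases $\theta_\omega$ of zero mean with the following properties.

- The phase is the one imprinted by the modulation: $\nabla\theta_\omega$ differs from the zero-mean time primitive of $-\nabla\,\delta V$ by a term that stays bounded in $C^1$.
- For every $\chi_0\in C_c^\infty$, the solution with $\tilde\psi(0)=\chi_0$, where $\tilde\psi=e^{-i\theta_\omega}\psi$, converges to $\chi=e^{-itH_A}\chi_0$ uniformly on $[0,t_0]$. Its kinetic energy $\|\nabla\tilde\psi\|^2$ stays bounded.

**Result 2.** *Suppose that $\nabla\,\delta V=O(\omega^{3/2})$ in $C^1$ and that the family produces $\mathbf A$. Then*

$$\sup|\mathbf A|\le\liminf_{\omega\to\infty}\frac1{\omega^3}\sup_{\mathbf r}\Big(\langle|\nabla\,\delta V|^2\rangle\,\langle|\nabla\nabla\,\delta V|^2\rangle\Big)^{1/2}.\tag{20}$$

*In particular, a modulation that is $o(\omega^{3/2})$ in $C^2$ produces no field. The constant in Eq. (20) is sharp.*

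The proof uses only the continuity equation, in which the static potential does not appear. Let $\mathbf u=\nabla\theta_\omega$ and $\mathbf j=\mathrm{Im}\,\tilde\psi^*\nabla\tilde\psi$. Then

$$\partial_t|\tilde\psi|^2+\nabla\cdot\big(\mathbf j+|\tilde\psi|^2\mathbf u\big)=0 .$$

In $C^1$ we have $\mathbf u=O(\varepsilon^{-1})$ and $\boldsymbol\xi=O(\varepsilon)$. Take a test function $\zeta$ compactly supported in $(0,t_0)\times\mathbb R^d$, and test the equation with $\zeta-\boldsymbol\xi\cdot\nabla\zeta$. The terms of order $\varepsilon^{-1}$ cancel, leaving

$$\iint|\tilde\psi|^2\Big(\partial_t\zeta-[(\mathbf u\cdot\nabla)\boldsymbol\xi]\cdot\nabla\zeta-\sum_{a,b}u_a\xi_b\,\partial_a\partial_b\zeta\Big)+\iint\mathbf j\cdot\nabla\zeta=O(\varepsilon).\tag{21}$$

The density converges in $L^1$. The bounded periodic coefficients in Eq. (21) may therefore be replaced by their time averages. Integration by parts in time gives $\langle u_a\xi_b+u_b\xi_a\rangle=0$ and $-\langle(\mathbf u\cdot\nabla)\boldsymbol\xi\rangle=\langle(\boldsymbol\xi\cdot\nabla)\mathbf u\rangle\equiv\mathbf s_\omega$.

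Choose a sequence of frequencies that realizes the lower limit in Eq. (20) and along which $\mathbf s_\omega\to\mathbf s$ weak-$*$ in $L^\infty$. The bound on the kinetic energy makes $\nabla\tilde\psi$ converge weakly. Hence $\mathbf j$ tends weakly to $\mathbf j_\chi=\mathrm{Im}\,\chi^*\nabla\chi$, and $\chi$ obeys a continuity equation with current $\mathbf j_\chi+|\chi|^2\mathbf s$.

Its true current is $\mathbf j_\chi-|\chi|^2\mathbf A$. Subtracting and letting $t\to0$ gives $\nabla\cdot[|\chi_0|^2(\mathbf s+\mathbf A)]=0$. Multiplying by $x_a$ and integrating shows that $\int|\chi_0|^2(\mathbf s+\mathbf A)=0$ for every $\chi_0$. Thus $\mathbf s=-\mathbf A$.

Finally, $|\mathbf s_\omega|^2\le\langle|\boldsymbol\xi|^2\rangle\langle|\nabla\mathbf u|^2\rangle$. By Parseval's identity, each zero-mean time integration reduces a root-mean-square value by at least a factor $\omega$. There are two integrations in $\boldsymbol\xi$ and one in $\nabla\mathbf u$, and the bounded part of $\nabla\theta_\omega$ contributes only $O(\varepsilon)$ to $\mathbf s_\omega$. This proves Eq. (20). The single running wave $\theta=\sqrt\omega\,v\sin(x-\omega t)$ gives $v^2/2$ on both sides.

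It remains to check that the potentials (4) produce $\mathbf A$ in the above sense. In view of Eq. (18), only the kinetic energy needs an argument. Solve $i\partial_t\chi=K\chi$ with $\chi(0)=M(0)^{-1}\chi_0$ order by order in $\varepsilon$. Each coefficient obeys an inhomogeneous equation generated by $H_A$ and lies in every Sobolev space.

Truncating $M\chi$ after $\varepsilon^m$ gives a function with bounded $\|\cdot\|_2$ norm. By Duhamel's formula, it differs from $\tilde\psi$ on $[0,t_0]$ by a remainder $\delta\psi$ with $\|\delta\psi\|=O(\varepsilon^{m-1})$. Commuting $\mathbf p$ and $\mathbf p^2$ with Eq. (1) bounds $\|\tilde\psi\|_2$ by a fixed power of $\omega$. Since $\|\nabla\delta\psi\|^2\le\|\delta\psi\|\,\|\nabla^2\delta\psi\|$, the kinetic energy is bounded once $m$ is large enough.

## V. Staggered field from two running waves

A staggered field needs only one frequency. Take wave vectors $\mathbf q_{1,2}=q(\pm\sin\alpha,\cos\alpha)$, put $Q=2q\sin\alpha$, and let

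$$V=V_0\sum_{j=1,2}\cos(\mathbf q_j\cdot\mathbf r-\omega t)-\frac{V_0^2q^2}{2\omega^2}\cos2\alpha\,\cos Qx ,\tag{22}$$

with $V_0/\omega^{3/2}$ fixed. Up to a constant, this equals $-\partial_t\theta_1-\frac12\langle|\nabla\theta_1|^2\rangle$ with $\theta_1=(V_0/\omega)\sum_j\sin(\mathbf q_j\cdot\mathbf r-\omega t)$. It differs from Eq. (4) by the absence of the second harmonic.

This omission changes only the effective scalar potential. To see it, use the frame $\theta=\theta_1+\theta_2$, where $\theta_2$ is the zero-mean primitive of $\frac12\langle|\nabla\theta_1|^2\rangle-\frac12|\nabla\theta_1|^2$. The phase $\theta_2$ is of order one and oscillates at $2\omega$. The Hamiltonian has the form (14) with

$$\varepsilon^{-1}L=P_{\nabla\theta_1}+\nabla\theta_1\cdot\nabla\theta_2,\qquad H_*=\tfrac12\mathbf p^2+P_{\nabla\theta_2}+\tfrac12|\nabla\theta_2|^2+\mathcal U .$$

In $K_0=\langle H_*\rangle-\frac i2\langle[L,X]\rangle$ the new terms add only a real function of position. Equation (18) therefore holds with a smooth $W$ and with

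$$\mathbf A=-\frac{V_0^2q^3\cos\alpha}{\omega^3}\big(1+\cos2\alpha\cos Qx\big)\mathbf e_y,\qquad
B=\frac{V_0^2q^4}{2\omega^3}\sin4\alpha\,\sin Qx .\tag{23}$$

At fixed wavelength this field can be made arbitrarily strong by raising $V_0$ and $\omega$ together. In physical units, the peak cyclotron frequency is $\frac12\kappa^2\omega\sin4\alpha$, where $\kappa=V_0q^2/(m\omega^2)$.

As an estimate, take $^{87}$Rb and light at $\lambda=767$ nm as in Ref. [7], with recoil energy $E_r=h\times3.9$ kHz. Three coplanar beams give $q=(4\pi/\lambda)\cos\alpha$. For $\alpha=22.5^\circ$, $\omega/2\pi=250$ kHz and $\kappa=0.1$, we find $V_0\simeq60\,E_r$ and a peak cyclotron frequency of $2\pi\times1.25$ kHz. The peak field then matches that of Ref. [7], namely a flux $\pi/2$ per area $(\lambda/2)^2$. The atoms keep their bare mass, which is about 13 times lighter than the band mass for 30 Hz tunneling. These numbers evaluate Eq. (23) and are not an error bound.

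## VI. Landau levels in a uniform field

A bounded vector potential carries no mean flux, so Result 1 does not directly give a uniform field. We return the flux through thin tubes that each carry one flux quantum. This idea comes from optical flux lattices [3] and was studied numerically for dark-state atoms by Burba and Juzeliūnas [5]. Thin-solenoid limits have also been analyzed mathematically [19]. Here the scalar potential is at our disposal, and we choose it to make the tubes nearly invisible.

### A. Flux tubes

Let $d=2$ and take the magnetic length as the unit. The Landau Hamiltonian $H_L=\frac12(\mathbf p-\mathbf A_L)^2$ has energies $E_j=j+\frac12$ and projectors $\Pi_j$. We write $\mathbf D=\nabla-i\mathbf A_L$.

Let $\Lambda$ be the square lattice of spacing $a=\sqrt{2\pi}$. Let $G$ be a periodic solution of $\nabla^2G=1-2\pi\sum_{\mathbf R\in\Lambda}\delta_{\mathbf R}$, and put $\mathbf a_0=(-\partial_yG,\partial_xG)$. Away from $\Lambda$, the difference $\mathbf A_L-\mathbf a_0$ has no curl, and its circulation around each site is $2\pi$. Hence there is a single-valued phase factor $Z(\mathbf r)$ with $Z(\mathbf p-\mathbf A_L)Z^*=\mathbf p-\mathbf a_0$.

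Fix two $C^\infty$ profiles $\eta(y)$ and $\sigma(y)$ with values in $[0,1]$. We require that

- $\eta=1$ near $y=0$, and $\eta=0$ for $y\ge e^{-3}$;
- $\sigma=1$ for $y\le e^{-3}$, $\sigma=0$ for $y\ge1$, and $y\sigma'(y)\ge-\frac12$.

Define $\nu(y)=\exp[-\int_y^1\sigma(y')\,dy'/y']$. It is proportional to $y$ near zero and equals one for $y\ge1$.

Use polar coordinates $(r,\varphi)$ about each site and evaluate the profiles at $y=r/\rho$, with $\rho$ small. From now on primes denote derivatives with respect to $r$. We call the discs $r<\rho$ the cores, and we set

$$\mathbf A_\rho=\mathbf a_0+\frac\eta r\,\mathbf e_\varphi,\qquad W_\rho=\frac{r\sigma'+\sigma^2-\eta^2}{2r^2}=\frac{\nabla^2\nu}{2\nu}-\frac{\eta^2}{2r^2}.\tag{24}$$

Both are smooth and periodic. Outside the cores the field equals one and $W_\rho=0$. Let $H_\rho=\frac12(\mathbf p-\mathbf A_\rho)^2+W_\rho$.

We apply the construction of Sec. III to $\mathbf A_\rho$ and $W_\rho$, with carrier wave number $1/\rho$. If $a/(2\pi\rho)$ is an integer, the resulting $V$ is bounded and $\Lambda$-periodic.

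**Result 3.** *Fix $n$, and let $\rho$ be sufficiently small and $\omega\ge\rho^{-6}$.*

*(a) Below the energy $n+1$, the spectrum of $H_\rho$ consists of $n+1$ Bloch bands. Band $j$ lies within $C\rho^2$ of $E_j$ and has the unit Chern number of the Landau level. Its projector satisfies $\|P_j-Z\Pi_jZ^*\|\le C\rho$.*

*(b) For every normalized $\chi$ in the Landau levels $0,\dots,n$ and at all multiples $t$ of $T$,*

$$\big\|U(t)Z\chi-Ze^{-itH_L}\chi\big\|\le C(\rho+\rho^2t).\tag{25}$$

*(c) For $N$ atoms with a smooth interaction and any initial state $\chi$, replace $H_L$ by the interacting Landau Hamiltonian and $Z$ by $\prod_iZ(\mathbf r_i)$. The left side of Eq. (25) then tends to zero as $\rho\to0$, uniformly on bounded time intervals.*

### B. Band structure

The unit discs around the sites are disjoint. On each of them, smooth gauge transformations give $\mathbf A_L=\frac r2\mathbf e_\varphi$ and $Z=e^{-i\varphi}$. The function $J=Z\nu$ is regular at the sites, since it is proportional to $x-iy$ there. It therefore maps the domain of $H_L$ into that of $H_\rho$.

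In $H_\rho J\chi$, the potential $W_\rho$ cancels the terms containing $\nabla^2\nu$ and $\eta^2$. What remains is

$$H_\rho J\chi-JH_L\chi=\mathcal E\chi,\qquad \mathcal E\chi=Z\,\frac\nu r\big(-\sigma\,\partial_r+i\eta D_\varphi\big)\chi,\tag{26}$$

where $D_\varphi=r^{-1}\partial_\varphi-ir/2$. The remainder $\mathcal E\chi$ is supported in the cores, where $\nu/r\le C/\rho$.

We first show that low-energy states have little weight in the cores. For $\psi\in C_c^\infty$, expand $Z^*\psi=\sum_m\psi_m(r)e^{im\varphi}$ on each disc. Channel $m$ contributes $\pi\int(|\psi_m'|^2+V_m|\psi_m|^2)\,r\,dr$ to the energy, with

$$V_m=\frac{(m-\eta-r^2/2)^2}{r^2}+2W_\rho .\tag{27}$$

*Channels $m\ne0$.* Since $0\le\eta+r^2/2\le\frac32$,

$$V_m\ge V_1\ge\frac{1-2\eta+\sigma^2+r\sigma'}{r^2}-1 .$$

The numerator equals $2-2\eta\ge0$ on the support of $\eta$, and it is at least $\frac12$ elsewhere. We combine this with the Poincaré inequality

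$$\int_0^\rho|\psi_m|^2r\,dr\le C\rho^2\Big(\int_0^\rho|\psi_m'|^2r\,dr+\int_{\rho/2}^\rho|\psi_m|^2\frac{dr}r\Big).$$

*Channel $m=0$.* Here $V_0\ge\nabla^2\nu/\nu$. Write $\psi_0=\nu v$ and integrate by parts. The boundary terms vanish because $\psi_0(0)=0$ and $\nu'(\rho)=0$. The core energy is therefore at least $\pi I$, with $I=\int_0^\rho\nu^2|v'|^2r\,dr$.

In the core, $\nu$ is bounded above and below by multiples of $r/\rho$. The Cauchy–Schwarz inequality then gives, for $r\le\rho$,

$$|\psi_0(r)|^2\le C\big(I+|\psi_0(\rho)|^2\big),\qquad |\psi_0(\rho)|^2\le C\ln\frac1\rho\int_\rho^1\big(|\psi_0'|^2+|\psi_0|^2\big)r\,dr .$$

Outside the cores the energy density is nonnegative, so these estimates show that $H_\rho\ge-\frac12$. Define $\|\psi\|_E^2=(\psi,(H_\rho+1)\psi)$ and $\delta=\rho\sqrt{\ln(1/\rho)}$. Let $\|\cdot\|_c$ be the $L^2$ norm over all cores, and let $\psi_\perp$ be the sum of the channels $m\ne0$. Summing over the sites gives

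$$\|\psi_\perp\|_c\le C\rho\,\|\psi\|_E,\qquad\|\psi_0\|_c\le C\delta\,\|\psi\|_E .\tag{28}$$

By density, these bounds hold for every state of finite energy.

Next we estimate $\mathcal E$, which preserves the channels. For $m\ne0$ we use $|\mathcal E\chi|\le C|\mathbf D\chi|/\rho$. For $m=0$, the remainder is $(\nu/r)(-\sigma\chi_0'+\eta r\chi_0/2)$, where $\chi_0$ now denotes the angular average of $\chi$. Since $r\chi_0'=\int_0^r\nabla^2\chi_0\,r\,dr$, Hardy's inequality gives $\|\chi_0'/r\|_c\le\|\nabla^2\chi_0\|_c$. Moreover $\nabla^2\chi_0=-2(H_L\chi)_0+r^2\chi_0/4$. Therefore

$$|(\psi,\mathcal E\chi)|\le\frac C\rho\|\psi_\perp\|_c\|\mathbf D\chi\|_c+C\|\psi_0\|_c\big(\|H_L\chi\|_c+\|\chi\|_c\big).\tag{29}$$

The norm of any function on a core is at most $C\delta$ times its first-order Sobolev norm on the unit disc. This gives $\|\chi\|_c+\|\mathbf D\chi\|_c\le C\delta\|(H_L+1)\chi\|$. With Eqs. (28) and (29) we obtain $|(\psi,\mathcal E\chi)|\le C\delta\|\psi\|_E\|(H_L+1)\chi\|$.

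Let $R_\rho=(H_\rho+1)^{-1}$ and $R_L=(H_L+1)^{-1}$. Equation (26) implies $JR_L-R_\rho J=R_\rho\mathcal ER_L$. The difference $J-Z$ is bounded and supported in the cores, so the same estimates allow us to replace $J$ by $Z$:

$$\|R_\rho-ZR_LZ^*\|\le C\delta .\tag{30}$$

Consequently, the spectrum of $H_\rho$ below $n+1$ collapses onto the energies $E_j$ as $\rho\to0$. The spectral projectors $P_j$ of the clusters satisfy $\|P_j-Z\Pi_jZ^*\|\to0$. In particular, the tubes bind no additional states.

The sharper rates follow from the regularity of Landau states. Let $\chi$ and $\chi'$ be two normalized states in level $j$. Elliptic estimates on the unit discs bound their local $C^1$ norms, with a bounded sum of squares over the sites. Hence $\|\chi\|_c+\|\mathbf D\chi\|_c\le C\rho$ and $\|(J\chi')_\perp\|_c\le C\rho^2$. Equations (28) and (29) now yield

$$\|R_\rho^{1/2}\mathcal E\chi\|\le C\rho,\qquad|(J\chi',\mathcal E\chi)|\le C\rho^2 .\tag{31}$$

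Put $S_j=(H_\rho-E_j)^{-1}(1-P_j)$. By Eq. (30), $(H_\rho+1)S_j$ is bounded uniformly in $\rho$. From $(H_\rho-E_j)J\chi=\mathcal E\chi$ and Eq. (31) we get

$$(1-P_j)J\chi=S_j\mathcal E\chi=O(\rho),$$

$$\big(P_jJ\chi',(H_\rho-E_j)P_jJ\chi\big)=(J\chi',\mathcal E\chi)-(\mathcal E\chi',S_j\mathcal E\chi)=O(\rho^2).$$

On the Landau level, $J-Z=O(\rho)$. Since $\|P_j-Z\Pi_jZ^*\|\to0$, the map $P_jJ$ takes this level onto the range of $P_j$ and has a uniformly bounded inverse. The second relation therefore gives $\|(H_\rho-E_j)P_j\|\le C\rho^2$. For two projectors at distance less than one, $\|P-P'\|=\|(1-P)P'\|$. The first relation therefore gives $\|P_j-Z\Pi_jZ^*\|\le C\rho$.

Both projectors commute with lattice translations, because $Z$ converts magnetic translations into ordinary ones. Their Bloch fibers are at distance less than one, so they define isomorphic bundles. With one flux quantum per cell, a Landau level is a single band with unit Chern number [20]. This proves part (a).

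### C. Cyclotron dynamics

Measure lengths in units of $\rho$. The rescaled potentials $\rho\mathbf A_\rho(\rho\mathbf x)$, $\rho^2W_\rho(\rho\mathbf x)$ and $\rho^2\mathcal U(\rho\mathbf x)$ have all derivatives bounded uniformly in $\rho$. Equation (12) thus holds with a constant independent of $\rho$. In the original units it reads

$$\big\|\big(U(t)-e^{-itH_\rho}\big)\psi\big\|\le C\Big(\frac1{\omega\rho^2}+\frac t{\omega\rho^4}\Big)\big\|(\rho^2H_\rho+c)^3\psi\big\| .\tag{32}$$

For $\chi$ in level $j$, apply this to $\psi=P_jZ\chi$, which differs from $Z\chi$ by $O(\rho)$. Part (a) gives $e^{-itH_\rho}\psi=e^{-iE_jt}\psi+O(\rho^2t)$. Using $\omega\ge\rho^{-6}$ and summing over $j\le n$ proves part (b).

For part (c), Eq. (30) implies that $Z^*e^{-itH_\rho}Z\to e^{-itH_L}$ strongly, uniformly on bounded time intervals. This convergence passes to tensor products. It also passes through the Dyson series in $\mathcal U$, which is bounded and commutes with $Z$. The interacting evolutions therefore converge, and so do compactly supported continuous functions of the two Hamiltonians.

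It follows that, for small $\rho$, the state $Z\chi$ lies within any prescribed distance of a state whose energy is bounded independently of $\rho$. Equation (32) applies to that state, and part (c) follows.

The factor $Z$ is a pure phase. At the stroboscopic times, all densities and density correlations therefore approach those of charged particles in a uniform field, and a wave packet follows its cyclotron orbit. At fixed $\rho$, Eq. (13) also keeps a single atom in its Chern band for times longer than any power of $\omega$.

## VII. Conclusion

We have shown that a scalar modulation is sufficient to create any smooth bounded vector potential for atoms in the continuum. The field is minus the curl of a Stokes drift. The modulation is explicit, its amplitude exponent is optimal, and the same waveform works for every smooth interaction. A bounded periodic modulation also gives Landau levels on the whole plane, with a ratio of bandwidth to gap of order $\rho^2$.

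Our constants depend on the atom number, and contact interactions and spontaneous emission are not treated. The ponderomotive potential is of order $\omega$ and must be compensated to a relative accuracy better than $1/\omega$. The uniform-field construction is asymptotic: it needs optical features much smaller than the magnetic length, and we have not optimized the condition $\omega\ge\rho^{-6}$. The two-wave potential of Sec. V needs only one modulation frequency and is the natural setting for a first experimental test.
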